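# Stochastic roots on the boundary of the Karpelevič region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joshi, Kirkland and Šmigoc determined when a whole Karpelevič arc is a power of another arc, and which sparsest realising matrices are powers of sparsest realising matrices. We remove both restrictions. We determine all roots, in the Karpelevič region, of each individual point of an open arc. We also determine all stochastic roots of every stochastic matrix of least possible order having such a point as an eigenvalue. A root of given degree is unique and explicit, and it exists exactly when two arithmetic conditions and a short list of linear inequalities hold. The main tool is a rigidity theorem: one eigenvalue on an open arc determines the whole spectrum of an irreducible stochastic matrix, even when the order of the matrix exceeds the degree of the reduced Ito polynomial.

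## 1. Introduction

### 1.1 Notation

Fix $n\ge4$, and let $\Theta_n$ be the set of eigenvalues of $n\times n$ stochastic matrices. Call $\lambda\in\Theta_n$ *extremal* if it is nonreal, $|\lambda|<1$, and $t\lambda\notin\Theta_n$ for all $t>1$.

We recall Karpelevič's theorem [K] in Ito's form [I]. The extremal points are exactly the points of $\partial\Theta_n$ in the open unit disc. They form open arcs, one for each pair of consecutive fractions in $[0,1]$ with denominators at most $n$. If $\lambda$ is extremal, then $\arg\lambda/2\pi$ lies strictly between such a pair. We call this interval, taken modulo 1, the *Farey interval* of $\lambda$. Let $q<s$ be the denominators of its endpoints, and put
$$d=\lfloor n/q\rfloor,\qquad N=\max(qd,s),\qquad h=|qd-s|.$$
Then, for some $\beta\in(0,1)$ and $\alpha=1-\beta$, the number $1/\lambda$ is a zero of
$$F(t)=(1-\beta t^q)^d-\alpha^dt^s.$$
The polynomial $t^NF(1/t)$ is the *reduced Ito polynomial*.

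The number $\beta$ is unique. Indeed, $\gamma=\beta/\alpha>0$ solves $|1+\gamma(1-\lambda^{-q})|=|\lambda|^{-s/d}>1$, and the left side is convex in $\gamma$ and equals $1$ at $\gamma=0$.

We often use the elementary facts
$$\gcd(q,s)=1,\qquad 2s>q+s>n,\qquad h<q,\qquad n-N<q.$$
If $q=1$, then $d=s=n$. If $q\ge2$, then $h\ge1$, $\deg F=N$, and exactly one of $q,s$ divides $N$.

### 1.2 Previous results

Johnson and Paparella [JP] conjectured that certain arcs are powers of others, and Kim and Kim [KK] proved this. Joshi, Kirkland and Šmigoc [JKS] gave the complete answer for whole arcs. The two cases of their theorem combine as follows: the arc with data $(q,s,d)$ is the $c$-th power of an arc if and only if
$$c\mid d\quad\text{and}\quad\gcd(c,s)=1.\tag{1}$$
Their proof of necessity compares the arcs at their endpoints, so it gives no information about individual points. For $n=N$, they also decided which sparsest realising matrices are powers of sparsest realising matrices.

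Stochastic matrices whose characteristic polynomial is *assumed* to be a reduced Ito polynomial of degree $n$ have been classified. Kirkland and Šmigoc [KS] treated Types 0 and I and the sparsest matrices of Types II and III. Verbeken and Ginis [VG2, VG3] completed Types II and III. These classifications do not address roots.

### 1.3 New results

Throughout, $\lambda$ is extremal and $c\ge2$ is an integer.

**Theorem A (roots of a single point).** *There is $\mu\in\Theta_n$ with $\mu^c=\lambda$ if and only if (1) holds. In that case $\mu$ is unique, and it lies on an arc with denominators $cq$ and $s$.*

Thus, when (1) fails, no point of the open arc has a $c$-th root in $\Theta_n$. No stochastic matrix of order at most $n$ with an eigenvalue on that arc then has a stochastic $c$-th root.

**Theorem B (spectral rigidity).** *Let $A$ be an irreducible stochastic matrix of order $m\le n$ with eigenvalue $\lambda$. Then $m\ge N$ and $\det(I-tA)=F(t)$.*

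If $q=1$, then (1) fails for every $c\ge2$. So suppose $q\ge2$. Call $\lambda$ *normalised* if the denominator of the left endpoint of its Farey interval divides $N$. Exactly one of $\lambda,\bar\lambda$ is normalised, and we may assume it is $\lambda$. Write the left endpoint as $k/N$, and put
$$a=\beta\ \text{ if }N=qd,\qquad a=\alpha\ \text{ if }N=s.$$

Call a real sequence $u=(u_j)_{j\in\mathbb Z}$ *admissible* if $u_j\le u_{j+1}$ and $u_{j+h}=u_j+d$ for all $j$. Put $T_u(y)=j$ for $u_j\le y<u_{j+1}$. For $i\in\mathbb Z_N$, let
$$\xi_i(u)=\operatorname{length}\{y\in[0,d):\ kT_u(y)-\lfloor y\rfloor\equiv i \pmod N\}.$$
Define a stochastic matrix $A(u)$, indexed by $\mathbb Z_N$, by
$$A(u)_{i,i+k}=a^{\xi_i(u)},\qquad A(u)_{i,i+k+1}=1-a^{\xi_i(u)},$$
with all other entries zero.

**Theorem C (coordinates).** *Up to permutation similarity, the stochastic matrices of order $N$ with eigenvalue $\lambda$ are exactly the matrices $A(u)$. The matrices $A(u)$ and $A(u')$ are permutation similar if and only if there are integers $e,\ell$ with $u'_j=u_{j-\ell}+e$ for all $j$.*

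Theorem C overlaps with [KS, VG2, VG3]. Its new features are the weaker hypothesis and the uniform coordinates, in which taking powers becomes linear.

**Theorem D (roots of matrices).** *The matrix $A(u)$ has a stochastic $c$-th root if and only if (1) holds and*
$$u_{j+c^*}-u_j\ \ge\ fd/c\qquad(j=0,\dots,h-1),\tag{2}$$
*where $c^*,f$ are any integers with $cc^*-hf=1$. The root is then unique. It is given by the same construction, with the same $N,h,a$, with $d/c$ in place of $d$, and with the sequence*
$$w_{cj+hl}=u_j+ld/c\qquad(j,l\in\mathbb Z).\tag{3}$$
*The offset $k$ is replaced by $\kappa$, where $\kappa/N$ is the left endpoint of the Farey interval of the root $\mu$ in Theorem A.*

Note that (1) implies $\gcd(c,h)=1$. When $n=N$, which is the setting of the matrix results in [JKS], Theorem D covers every $n\times n$ stochastic matrix with eigenvalue $\lambda$. The sparsest matrices form finitely many permutation similarity classes in this $h$-parameter family, namely those with $u$ integral.

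**Origin of the methods.** Invariant polygons and the two-band form go back to Dmitriev and Dynkin [DD]. Vertex replacement, first returns and projective deformation are Karpelevič's strategy [K]. Verbeken and Ginis [VG1] give a modern treatment of it, including the convexity argument used in Lemma 2. The matrix in Lemma 1 is a variant of the one in [JP]. To find the boundary, one needs only a single well-chosen polygon with the fewest vertices. Theorem B requires a reduction that starts from an arbitrary matrix, preserves its nonzero spectrum, and does not assume minimal order. We therefore give the argument in full.

## 2. Consequences of extremality

Write $D_A(t)=\det(I-tA)$. A *realiser* of $\lambda$ is an irreducible stochastic matrix of order at most $n$ with eigenvalue $\lambda$.

An irreducible nonnegative matrix with Perron root $r>0$ is diagonally similar to $r$ times a stochastic matrix. Applying this to irreducible diagonal blocks gives:

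**(E)** *A nonnegative matrix of order at most $n$ with eigenvalue $\lambda$ has spectral radius at least $1$. If it is irreducible with all row sums at most $1$, then it is stochastic.*

In particular, every stochastic matrix of order at most $n$ with eigenvalue $\lambda$ has a realiser as a principal submatrix. We also use:

**(F)** *Let $A=XY$ be a realiser of order $m$, where $X$ and $Y$ are row-stochastic, the inner dimension is at most $m$, and $X$ has no zero column. Then $YX$ is a realiser and $D_{YX}=D_A$.*

Here irreducibility follows from $\sum_{j=0}^m(YX)^{j+1}=Y\big(\sum_{j=0}^mA^j\big)X>0$.

**Lemma 1.** *Let $z\ne0$, $0\le b<1$, and let $\ell,e,M$ be positive integers with $\ell e\le M$. Suppose that*
$$\Big(\frac{1-bz^{-\ell}}{1-b}\Big)^e=\sum_{j=1}^Mc_jz^{-j},\qquad c_j\ge0.$$
*Then $z$ is an eigenvalue of a nonnegative matrix of order $M$. This matrix is stochastic if $\sum c_j=1$, and has spectral radius less than $1$ if $\sum c_j<1$.*

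*Proof.* Put $g=(z^\ell-b)/(1-b)$. For $0\le i\le M$ put $y_i=g^rz^{i-\ell r}$, where $r=\min(\lfloor i/\ell\rfloor,e)$. For $0\le i<M$,
$$zy_i=\begin{cases}b\,y_{i+1-\ell}+(1-b)y_{i+1}&\text{if } i+1\in\{\ell,2\ell,\dots,e\ell\},\\ y_{i+1}&\text{otherwise.}\end{cases}$$
By induction, $z^i$ is a convex combination of $y_0,\dots,y_i$. The hypothesis gives $y_M=\sum c_jz^{M-j}$. Substituting this into the last relation produces a nonnegative matrix with eigenvector $(y_0,\dots,y_{M-1})^T$ and positive superdiagonal.

All its row sums are $1$, except that the last is less than $1$ when $\sum c_j<1$. Every state leads to the last one, so in that case the spectral radius is less than $1$. ∎

**Lemma 2.** *Let $q',s',e$ be positive integers with $q'e\le n$, $s'\le n$ and $\lambda^{q'}\notin\mathbb R$. Let $\beta_1,\dots,\beta_e\in(0,1)$ satisfy*
$$\prod_{j=1}^e\frac{1-\beta_j\lambda^{-q'}}{1-\beta_j}=\lambda^{-s'}.$$
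*Then all $\beta_j$ are equal, $e=\lfloor n/q'\rfloor$, and $q'+s'>n$.*

*Proof.* Put $X=\lambda^{-q'}$ and $Y(\gamma)=1+\gamma(1-X)$. The factors are $Y(\gamma_j)$ with $\gamma_j=\beta_j/(1-\beta_j)$. They lie on a line missing $0$. On this line, $\log|Y|=\text{const}-\log\cos(\psi-\psi_0)$ is a strictly convex function of $\psi=\arg Y$.

If the $\gamma_j$ are not all equal, choose $\gamma>0$ so that $\arg Y(\gamma)$ is the mean of the arguments of the factors. Then $Y(\gamma)^e=\sigma\lambda^{-s'}$ with $0<\sigma<1$, contradicting Lemma 1 and (E). If $q'(e+1)\le n$, appending the factor $Y(0)=1$ gives the same contradiction.

Now let $\gamma>0$ be the common value and $Y=Y(\gamma)$. Write $(Y(\gamma-\varepsilon)/Y)^e=b_0+b_1X$ with $b_0,b_1$ real. We have
$$b_0+b_1X=1+\frac{\varepsilon e}{|Y|^2}\big(X-1-\gamma|X-1|^2\big)+O(\varepsilon^2).$$
For small $\varepsilon>0$, therefore, $b_0,b_1>0$ and $b_0+b_1<1$. Since $Y(\gamma-\varepsilon)^e=b_0\lambda^{-s'}+b_1\lambda^{-s'-q'}$, Lemma 1 and (E) force $q'+s'>n$. ∎

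Let $A$ be a realiser, $Av=\lambda v$ with $v\ne0$, and $P=\operatorname{conv}\{v_i\}$. Then $\lambda P\subseteq P$. The powers of a nonreal number lie in no closed half-plane bounded by a line through $0$, so $0\in\operatorname{int}P$.

Every $\lambda v_i$ lies on $\partial P$. Otherwise it would be a nonnegative combination of the $v_j$ with coefficient sum less than $1$, and averaging these coefficients with row $i$ would contradict (E).

If a boundary point is a convex combination of points of $P$ with positive weights, all those points lie in the smallest face containing it. Since $A$ has no zero column, every $v_j$ lies on $\partial P$.

Call $A$ *polygonal* if every $\lambda$-eigenvector lists the vertices of a convex polygon without repetition. In that case no eigenvector has a zero entry, so the eigenspace is one-dimensional. Also, each row of $A$ is supported on one vertex or on two adjacent vertices.

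**Lemma 3.** *Let $A$ be a realiser of order $m$ that is not polygonal. There is a realiser $A'$ of order $m'<m$ with the following property: if $\operatorname{tr}A'^{\,\ell}=0$ for $1\le\ell\le m-m'$, then $D_A=D_{A'}$.*

*Proof.* Choose $v$ such that $P$ has $m'<m$ vertices. Let $V$ be a set of indices representing each vertex once. For $x\in\partial P$, let $b(x)\in\mathbb R^V$ be the row vector of barycentric coordinates of $x$ in its smallest face. The map $b$ is affine on each side.

Let $R$ have rows $b(v_i)$ for all $i$, and let $A'$ have rows $b(\lambda v_r)$ for $r\in V$. Both $\sum_jA_{ij}v_j$ and $\sum_rb(v_i)_r\lambda v_r$ are convex representations of the boundary point $\lambda v_i$. Hence row $i$ of both $AR$ and $RA'$ equals $b(\lambda v_i)$, and so $AR=RA'$. Since $R(I+A')^m=(I+A)^mR>0$ and $R$ contains an identity submatrix, $A'$ is irreducible. It has the eigenvector $(v_r)_{r\in V}$, so it is a realiser.

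The left kernel of $R$ is invariant under $A$, and has the basis $\mathbf e_i-\sum_rb(v_i)_r\mathbf e_r$ for $i\notin V$. Thus $D_A=D_{A'}D_Z$, where
$$Z_{ij}=A_{ij}-\sum_{r\in V}b(v_i)_rA_{rj}\qquad(i,j\notin V).$$
If $Z_{ij}\ne0$, then $v_j$ lies in the smallest face containing $\lambda v_i$. Equivalently, $\operatorname{supp}b(v_j)\subseteq\operatorname{supp}(b(v_i)A')$.

Suppose the digraph of $Z$ has a cycle, of length $\ell\le m-m'$. If some $v_i$ on it is a vertex of $P$, the support inclusions give $\operatorname{tr}A'^{\,\ell}>0$. Otherwise each $v_i$ on it is interior to a side, and $\lambda$ maps each of these sides into the next. Then $\lambda^\ell$ maps a side into itself, which is impossible because $|\lambda|<1$ and $0\notin\partial P$. Under the trace hypothesis, $Z$ is therefore nilpotent. ∎

## 3. A deformation lemma

We identify $\mathbb C$ with $\mathbb R^2$ and write $(x,y)$ for an open segment.

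**Lemma 4.** *Let $\Delta,\varphi$ be integers with $1\le\Delta\le\varphi-2$, and let $\eta,\zeta\in\mathbb C\setminus\{0\}$. Let the polygonal line $(x_j)_{j\in\mathbb Z}$ turn strictly left at every $x_j$, and suppose*
$$x_{j+\varphi}=\eta x_j,\qquad \zeta x_j\in(x_{j+\Delta},x_{j+\Delta+1}).$$
*Suppose $x_0,\dots,x_\varphi$ are consecutive vertices of a convex polygon in counterclockwise order. Assume they are distinct, except that $x_\varphi=x_0$ is allowed when $\varphi\ge4$.*

*Then there are arbitrarily small perturbations $x'$ of $x$, with $x'_{j+\varphi}=\eta x'_j$, that have the following property. For $j$ in one residue class modulo $\varphi$, the point $\zeta x'_j$ lies strictly left of the directed line $x'_{j+\Delta}x'_{j+\Delta+1}$. For all other $j$, it lies on that line.*

*Proof.* The substitution $x_j\mapsto\overline{x_{\varphi-j}}$ replaces $(\eta,\zeta,\Delta)$ by $(1/\bar\eta,\ \bar\zeta/\bar\eta,\ \varphi-1-\Delta)$. So we may assume $2\Delta+1\le\varphi$.

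Let $H_j$ be the directed line $x_jx_{j+1}$. Put $c_j=\zeta x_{j-\Delta}\in(x_j,x_{j+1})$ and $L_j=\zeta^{-1}H_{j+\Delta}$. The line $L_j$ passes through $x_j$. Because all turns are strictly left, $x_{j-1}$ and $x_{j+1}$ lie strictly left of $L_j$.

*The perturbation.* For small real $t$, put $x'_1=(1-t)x_1+tx_0$. For $1\le j\le\Delta$, let $x'_{j+1}$ be the intersection of $L_{j+1}$ with the line $x'_jc_j$. Leave $x_{\Delta+2},\dots,x_\varphi$ fixed, and extend by $x'_{j+\varphi}=\eta x'_j$. Define $H'_j$ and $c'_j$ from $x'$.

For $1\le j\le\Delta$ we have $c'_j=c_j\in H'_j$, because $2\Delta+1\le\varphi$. For $\Delta+2\le j\le\varphi$ we have $H'_j=H_j$ and $x'_{j-\Delta}\in L_{j-\Delta}$, so again $c'_j\in H'_j$. The remaining point is
$$c'_{\Delta+1}=(1-t)c_{\Delta+1}+tc_\Delta.$$
Let $H'_{\Delta+1}$ meet the line $c_{\Delta+1}c_\Delta$ at $(1-\tilde t)c_{\Delta+1}+\tilde tc_\Delta$. Since $c_\Delta$ is strictly left of $H_{\Delta+1}$, it suffices to find arbitrarily small $t$ with $t>\tilde t$.

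*The map $t\mapsto\tilde t$.* Put $p_0=x_0$, $p_j=c_j$ for $1\le j\le\Delta$, and $p_{\Delta+1}=x_{\Delta+2}$. For $1\le j\le\Delta+1$ and a line $M$ through $p_j$, let $\chi_j(M)$ be the cotangent of the clockwise angle from $H_j$ to $M$. This is a projective coordinate on the pencil at $p_j$, with $\chi_j(H_j)=\infty$. Each map in the chain
$$1/t\mapsto\chi_1(H'_1)\mapsto\dots\mapsto\chi_{\Delta+1}(H'_{\Delta+1})\mapsto1/\tilde t$$
is a projective bijection fixing $\infty$, and is therefore affine.

These affine maps are increasing. For small $t>0$, the point $x'_1$ is left of $H_1$. If $x'_j$ is slightly left of $H_j$, then $H'_j$ is $H_j$ turned slightly clockwise about $p_j$. For $j\le\Delta$, the point $x'_{j+1}$ is then right of $H_j$. It lies on $L_{j+1}$, which strictly supports the corner at $x_{j+1}$, so it is left of $H_{j+1}$. Finally, the clockwise turn of $H_{\Delta+1}$ gives $\tilde t>0$. So each map sends $+\infty$ to $+\infty$.

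Let $M_j$ be the line $p_jp_{j+1}$. The first map sends $1$ to $\chi_1(M_0)$. The intermediate maps send $\chi_j(M_j)$ to $\chi_{j+1}(M_j)$. The last sends $\chi_{\Delta+1}(M_\Delta)$ to $1$.

For $1\le j\le\Delta$, the points $p_{j-1},p_j,p_{j+1}$ are distinct and lie in counterclockwise order on the convex polygon. Both $p_{j-1}$ and $p_{j+1}$ are strictly left of $H_j$. So the rays from $p_j$ to $p_{j+1}$ and to $p_{j-1}$ make counterclockwise angles $\psi_+$ and $\psi_-$ with $H_j$, where $0<\psi_+<\psi_-<\pi$. Hence
$$\chi_j(M_{j-1})=-\cot\psi_->-\cot\psi_+=\chi_j(M_j).$$

Composing the maps gives $1/\tilde t=\sigma/t+\sigma'$ with $\sigma>0$ and $\sigma+\sigma'>1$. For small $t\neq0$, the inequality $t>\tilde t$ is equivalent to $(\sigma-1)/t+\sigma'>0$. If $\sigma\ne1$, give $t$ the sign of $\sigma-1$. If $\sigma=1$, then $\sigma'>0$ and either sign works. ∎

## 4. Spectral rigidity

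Call a realiser $A$ of order $m$ *tight* if every realiser $A'$ of order at most $m$ with $D_{A'}=D_A$ has order $m$ and is polygonal. The operation in (F) preserves tightness. A tight matrix has order at least $3$ and at most two positive entries in each row.

A polygonal realiser is *ordered* if it is indexed by $\mathbb Z_m$ so that its eigenvector lists the vertices counterclockwise. A *band matrix with offset $k$* is a stochastic matrix with
$$A_{i,i+k}=a_i>0,\qquad A_{i,i+k+1}=1-a_i.$$
Its edges $i\to i+k+1$ are called *jumps*. Let $C$ be the cyclic shift matrix, with $C_{i,i+1}=1$.

**Proposition 5.** *Let $A$ be tight, of order $m$.*

*(a) For at least one of $\lambda,\bar\lambda$, ordering $A$ makes it a band matrix.*

*(b) Suppose $A$ is ordered for $\lambda$ and is a band matrix with offset $k$. Then $m=N$ and $D_A=F$. The Farey interval of $\lambda$ is $\big(\frac kN,\frac kN+\frac1{qs}\big)$ modulo $1$. The largest proportion of jumps in a closed walk is $N/(qs)$.*

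*(c) If also $q\ge2$, the moves defined in Step 2 transform $A$ into a band matrix with $a_i=a$ at $d$ consecutive indices and $a_i=1$ elsewhere.*

*Proof.* **Step 1: the band form.** Order $A$. Its support contains a permutation. Otherwise, by König's theorem, $A$ is a sum of fewer than $m$ nonzero nonnegative matrices of rank one. Normalising their row factors gives a factorisation as in (F) with smaller inner dimension, contrary to tightness.

Parametrise $\partial P$ periodically by $\mathbb R$, with $v_i$ at the integer $i$. The points $\lambda v_i$ have strictly increasing parameters $t_i$, with $t_{i+m}=t_i+m$. The permutation lifts to a bijection $\sigma$ of $\mathbb Z$ with $\sigma(i)\in\{\lfloor t_i\rfloor,\lceil t_i\rceil\}$. An inversion of $\sigma$ can only involve two points in the same open side, and we remove it by exchanging their values. Hence we may take $\sigma(i)=i+k$.

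So $A=GC^k$, where the stochastic matrix $G$ has the following properties.

* Its diagonal is positive. Row $i$ has at most one other positive entry, in column $i+1$ (we write $i\in S_+$) or in column $i-1$ (we write $i\in S_-$).
* If $i\in S_+$ and $i+1\in S_-$, then $G_{ii}>G_{i+1,i}$.

Given any such $G$, let $G_+$ agree with $G$ in the rows $S_+$ and with $I$ elsewhere. For $i\in S_-$, row $i$ of $G$ is a strict convex combination of rows $i-1$ and $i$ of $G_+$. Thus $G=G_-G_+$, where $G_-$ is stochastic, has row support $\{i-1,i\}$ for $i\in S_-$, and agrees with $I$ elsewhere.

By (F), the matrix $G_+C^kG_-=G'C^k$ is tight, where $G'=G_+(C^kG_-C^{-k})$. An index in $S_+\cap(S_--k)$ would give a row with three positive entries, so this intersection is empty. Direct multiplication now shows that $G'$ has both properties above, with the sets $S_+$ and $S_--k$. Iterating, we find that $S_++k\mathbb Z$ and $S_-+k\mathbb Z$ are disjoint in $\mathbb Z_m$.

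These two sets cover $\mathbb Z_m$, since an index $i$ outside both would satisfy $\lambda^mv_i=v_i$. If both were nonempty, some $i$ would lie in the first and $i+1$ in the second. Then $\lambda[v_j,v_{j+1}]\subseteq[v_{j+k},v_{j+k+1}]$ for all $j\in i+k\mathbb Z$. So $\lambda^m$ would map a side into itself, which is impossible.

If $S_-$ is empty, $A$ is a band matrix. If $S_+$ is empty, use $\bar\lambda$ and the eigenvector $(\bar v_{-i})$. This proves (a).

**Step 2: moves.** Now let $A=UC^k$ be as in (b), and put $S=\{i:a_i<1\}$. As above, $S+k\mathbb Z=\mathbb Z_m$.

Let $E_b(x)$ be the identity matrix with row $b$ replaced by $x\mathbf e_b+(1-x)\mathbf e_{b+1}$. Suppose $b\in S$ and $b+1\notin S$. Then $U=E_b(a_b)U'$, where $U'$ is obtained from $U$ by replacing $a_b$ by $1$. The *move at $b$* replaces $A$ by the tight matrix
$$U'C^kE_b(a_b)=U'E_{b-k}(a_b)C^k.$$
No row of this matrix has three positive entries, so
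$$b-k-1\notin S\setminus\{b\}.\tag{4}$$
The result is therefore a band matrix with offset $k$. The factor $a_b$ has been removed at position $b$ and multiplied in at position $b-k$.

The new eigenvector $v'=E_b(a_b)^{-1}v$ differs from $v$ only at $b$, and $v_b\in(v'_b,v_{b+1})$. So $v'_b$ and $v_b$ lie on the same side of the line $v_{b-1}v_{b+1}$, and the new matrix is again ordered.

The matrix identities above remain valid when every jump weight is multiplied by an indeterminate. Taking traces of powers shows that moves preserve the possible pairs (length, number of jumps) of closed walks. So it suffices to prove (b) after any sequence of moves.

**Step 3: one run.** A *run* is a maximal cyclic interval in $S$. Among the matrices reachable by moves, choose one that minimises $|S|$, and then the number of runs. Every further move satisfies
$$b-k\notin S\setminus\{b\}.\tag{5}$$

Suppose $J$ is a run and $J'=S\setminus J$ is nonempty. Move each element of $J$ once, from top to bottom. By (4), no element lands directly above one that is still waiting, so these moves are permitted. By minimality, $J-k$ is disjoint from $J'$ and not adjacent to it. Repeating this shows that $J+k\mathbb Z$ and $J'+k\mathbb Z$ are disjoint and not adjacent. But they cover $\mathbb Z_m$, a contradiction. After a cyclic relabelling, therefore, $S=\{1,\dots,\varphi\}$.

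If $\varphi=m$, put $\tau=0$. If $\varphi<m$, there is $\tau\ge1$ such that, modulo $m$,
$$\tau k\equiv\varphi,\qquad jk\notin\{0,\dots,\varphi\}\quad(0<j<\tau).\tag{6}$$
For $\varphi=1$, this holds because $S+k\mathbb Z=\mathbb Z_m$ forces $\gcd(k,m)=1$. For $\varphi\ge2$, move the top element repeatedly, through the positions $\varphi-jk$. By (4) and (5), it never lands in $\{1,\dots,\varphi\}$. It can be moved again unless it is at $0$. Its orbit is periodic, so it must reach $0$, and this gives (6).

**Step 4: first returns.** Let $\ell\ge1$ be least such that $\ell k\equiv\Delta$ for some $\Delta\in\{0,\dots,\varphi-1\}$. Then $\ell>\tau$. We claim that, for $1\le i\le\varphi+1$, the sequence $i+jk$ ($j\ge1$) first visits $S$
$$\begin{cases}\text{at } i+\Delta,\ \text{at time }\ell,&\text{if } i+\Delta\le\varphi,\\ \text{at } i+\Delta-\varphi,\ \text{at time }\ell-\tau,&\text{if } i+\Delta>\varphi.\end{cases}\tag{7}$$

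A visit at time $j$ means that $jk\equiv\delta$ for an integer $\delta$ with $1\le i+\delta\le\varphi$. If $\delta\ge0$, then $j\ge\ell$. If $\delta<0$, then $(j+\tau)k\equiv\delta+\varphi\in[0,\varphi-1]$, so $j\ge\ell-\tau$. This proves the second case. In the first case, an earlier visit has $\delta<0$. Then $(\ell-j)k\equiv\Delta-\delta\in[1,\varphi-1]$, contrary to the choice of $\ell$. This proves (7).

Define $x_j=v_j$ for $1\le j\le\varphi$, and extend by $x_{j+\varphi}=\lambda^\tau x_j$. Since $\lambda v_i=v_{i+k}$ for $i\notin S$, (7) gives $v_{i+k}=\lambda^{1-\ell}x_{i+\Delta}$ for $1\le i\le\varphi+1$. The eigenvalue equations on $S$ become
$$\lambda^\ell x_i=a_ix_{i+\Delta}+(1-a_i)x_{i+\Delta+1}.\tag{8}$$

Also $x_0=v_0$; for $\varphi<m$ this follows from (6). So $x_0,\dots,x_\varphi$ are consecutive vertices of $P$, and $\det(x_j,x_{j+1})>0$ for all $j$. The point $x_{\varphi+1}=\lambda^\tau v_1$ lies in $P$. It does not lie on the side $[x_{\varphi-1},x_\varphi]$, because $\det(x_\varphi,x_{\varphi+1})>0$. Hence the polygonal line $(x_j)$ turns strictly left everywhere.

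**Step 5: $\Delta=0$ or $\Delta=\varphi-1$.** Suppose instead that $1\le\Delta\le\varphi-2$.

If $m=3$, then $\varphi=3$ and $k\equiv1$. So $\operatorname{tr}A=0$ and $\operatorname{Re}\lambda=-1/2$, which gives $D_A=1-(1-|\lambda|^2)t^2-|\lambda|^2t^3$. Lemma 2 then gives $\lfloor n/2\rfloor=1$, contrary to $n\ge4$.

If $m\ge4$, Lemma 4 applies with $\eta=\lambda^\tau$ and $\zeta=\lambda^\ell$. The origin is left of each line $x_jx_{j+1}$, so we obtain
$$\lambda^\ell x'_i=a'_ix'_{i+\Delta}+b'_ix'_{i+\Delta+1}\qquad(i\in S),$$
where $a'_i,b'_i>0$ and $a'_i+b'_i\le1$, with one strict inequality. Replace the entries $a_i,1-a_i$ of $A$ by $a'_i,b'_i$. Define $v'_i=x'_i$ on $S$, and extend by $\lambda v'_i=v'_{i+k}$ off $S$. By the computation leading to (8), $v'$ is a $\lambda$-eigenvector of the new matrix. This contradicts (E).

**Step 6: identification.** By (7), the graph of first returns to $S$ consists of a loop at each state and one cycle through all states. Let $q'$ be the number of steps in a loop, and $s'$ the number in that cycle. The cycles without jumps partition $\mathbb Z_m$, which determines $m$ in the two cases below.

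* If $\Delta=0<\varphi-1$, then $q'=\ell$, $s'=q'\varphi-\tau$ and $m=q'\varphi$. The loops have weights $\beta_i=a_i$ and no jumps. The long cycle has $\varphi$ jumps.
* If $\Delta=\varphi-1$, then $q'=\ell-\tau$ and $m=s'=q'\varphi+\tau$. The loops have weights $\beta_i=1-a_i$ and one jump each. The long cycle has no jumps.

In both cases $q'<s'$, $m=\max(q'\varphi,s')$, and the largest proportion of jumps is $m/(q's')$. The states outside $S$ carry no cycle, and eliminating them gives
$$D_A(t)=\prod_{i=1}^\varphi(1-\beta_it^{q'})-t^{s'}\prod_{i=1}^\varphi(1-\beta_i).$$

It remains to locate $\arg\lambda$. Let $2\pi\vartheta_i$ be increasing arguments of the $v_i$, with $\vartheta_{i+m}=\vartheta_i+1$. Consecutive differences are less than $1/2$. Choose an argument $2\pi\theta$ of $\lambda$ so that
$$\vartheta_{i+k}\le\vartheta_i+\theta<\vartheta_{i+k+1}$$
holds for one $i$. It then holds for all $i$, because $\vartheta_i+\theta-\vartheta_{i+k}$ lies in $[0,\frac12)+\mathbb Z$ and changes by less than $\frac12$ from one index to the next. Equality on the left holds exactly when $i\notin S$.

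Summing over a period gives $\theta>k/m$. Summing along a cycle that jumps at every visit to $S$ gives $\theta<k/m+1/(q's')$. Because the two kinds of cycle close up, one of these bounds lies in $\frac1{q'}\mathbb Z$ and the other in $\frac1{s'}\mathbb Z$. They differ by $1/(q's')$, so they are reduced fractions with denominators $q'$ and $s'$. Moreover, $q'\theta$ differs from an integer by a nonzero amount less than $1/s'\le1/2$, so $\lambda^{q'}\notin\mathbb R$.

Lemma 2 now shows that the $\beta_i$ are equal, $\varphi=\lfloor n/q'\rfloor$, and $q'+s'>n$. Hence the two fractions are the endpoints of the Farey interval of $\lambda$. Thus $(q',s',\varphi)=(q,s,d)$ and $\beta_i=\beta$. This proves (b) and (c). ∎

**Proof of Theorem B.** Use induction on $m$. If $A$ is tight, apply Proposition 5; note that $\lambda$ and $\bar\lambda$ have the same $N$ and $F$. If a realiser of smaller order has the same polynomial $D_A$, apply the induction hypothesis.

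Otherwise, replacing $A$ by a realiser with the same order and polynomial, we may assume that $A$ is not polygonal. Take $A'$ from Lemma 3. By induction, $m'\ge N$ and $D_{A'}=F$. So $\operatorname{tr}A'^{\,\ell}=0$ for $1\le\ell<q$. Since $m-m'\le n-N<q$, Lemma 3 gives $D_A=F$. ∎

By (E), Theorem B and Lemma 3, **every stochastic matrix of order $N$ with eigenvalue $\lambda$ is a tight realiser**. Such matrices exist by Lemma 1.

## 5. Proof of Theorem A

*Existence.* Assume (1), and put $Y=(1-\beta\lambda^{-q})/\alpha$, so that $Y^d=\lambda^{-s}$. As $\mu$ runs over the $c$-th roots of $\lambda$, the number $\mu^{-s}$ runs once over the $c$-th roots of $\lambda^{-s}$. So exactly one $\mu$ satisfies
$$\mu^c=\lambda,\qquad \mu^{-s}=Y^{d/c}.\tag{9}$$
Lemma 1, with $(\ell,e)=(cq,d/c)$, shows that $\mu\in\Theta_n$.

*Necessity and uniqueness.* Let $\mu\in\Theta_n$ with $\mu^c=\lambda$. Since $\Theta_n$ is closed under powers, $\mu$ is extremal. Denote its data by hats, and let $B$ be any realiser of $\mu$ of order $\hat N$. The polynomial $D_B=\hat F$ is not a polynomial in $t^p$ for any $p>1$, so $B$ is primitive. Thus $A=B^c$ is a realiser of $\lambda$.

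We first show that $N=\hat N$. If $\hat q\ge2$, then $B$ and $A$ are invertible, and Theorem B gives $\hat N=\deg F\le N\le\hat N$. If $\hat q=1$, then $B$, and hence $A$, has positive trace. So $q=1$ and $N=n=\hat N$. In particular, $A$ is tight.

Conjugating both $\mu$ and $\lambda$ if necessary, we may assume that $B$ is an ordered band matrix, with offset $\kappa$. Then $A$ is ordered too.

No walk of length $c$ in $B$ has two or more jumps. Otherwise, ceasing to jump after zero, one or two of its jumps would produce three positive entries in one row of $A$. Therefore $A$ is a band matrix with offset $c\kappa$, and
$$A_{i,i+c\kappa}=\prod_{r=0}^{c-1}B_{i+r\kappa,\ i+(r+1)\kappa}.\tag{10}$$
An edge of $A$ is a jump exactly when the underlying walk contains a jump. So the largest proportion of jumps for $A$ is $c$ times that for $B$.

Proposition 5(b) now gives $\hat q\hat s=cqs$. It also shows that multiplication by $c$ maps the Farey interval of $\mu$ onto that of $\lambda$, modulo $1$. Consider the endpoint that is mapped to the fraction with denominator $s$. Its own denominator is a multiple of $s$ and is at most $n<2s$, so it equals $s$. Hence $\gcd(c,s)=1$, and the other endpoint has denominator $cq$.

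It follows that
$$\hat F(t)=(1-bt^{cq})^{\hat d}-(1-b)^{\hat d}t^s.$$
Here $b=\hat\beta$ if $cq<s$. If $cq>s$, then $\hat d=1$ and $b=\hat\alpha$.

We have $-\log D_A(t)=\sum_{j\ge1}\operatorname{tr}(A^j)t^j/j$, and
$$-\log F=-d\log(1-\beta t^q)-\log\big(1-\alpha^dt^s(1-\beta t^q)^{-d}\big).$$
Since $s\ge3$ and $\gcd(q,s)=1$, the second term contains neither $t^q$ nor $t^{2q}$. The same reasoning applies to $\hat F$, with $cq$ in place of $q$. Thus
$$qd\beta^j=\operatorname{tr}A^{jq}=\operatorname{tr}B^{jcq}=cq\hat d\,b^j\qquad(j=1,2).$$
So $b=\beta$ and $d=c\hat d$, which completes the proof of (1). The equation $\hat F(1/\mu)=0$ now gives (9), so $\mu$ is unique. ∎

The proof also shows that $q,\hat q\ge2$. By Proposition 5(b), $\mu$ is normalised exactly when $\lambda$ is. In that case
$$\hat N=N,\quad \hat h=h,\quad \hat d=d/c,\quad \hat a=a,\quad c\kappa\equiv k\pmod N.\tag{11}$$
For $cq<s$, the identity $\hat a=a$ is immediate. For $cq>s$, we have $N=qd=\hat s$, so $\hat a=\hat\alpha=\beta=a$.

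## 6. Proof of Theorem C

Let $q\ge2$ and let $\lambda$ be normalised. By Proposition 5, every ordered realiser of order $N$ is a band matrix with offset $k$. We prove two more precise statements.

**(C1)** The ordered realisers of order $N$ are exactly the matrices $A(u)$.

**(C2)** $A(u)=A(u')$ if and only if $u'_j=u_{j-\ell}+e$ for some integers $e,\ell$ with $\ell k\equiv e\pmod N$.

**Cells.** Put $\pi(g,j)=jk-g\in\mathbb Z_N$, and let $Q=\{0,\dots,d\}\times\{0,\dots,h\}$. The Farey determinant identity and $h<q$ give the following.

* If $N=s$, then $qk\equiv-1\pmod s$, so $-q\,\pi(g,j)\equiv j+qg$. Hence $\pi(d,h)=0$, and $\pi$ is injective on $Q$ except that it identifies $(0,0)$ with $(d,h)$.
* If $N=qd$, then $d\ge2$ and $k=pd$ with $ph\equiv1\pmod q$. Hence $\pi(d,h)=0$. The value $\pi(g,j)$ determines $g$ modulo $d$, and $\pi$ is injective on each column $\{g\}\times\{0,\dots,h\}$.

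Let $\nu_u(g,j)$ be the length of $[g,g+1]\cap[u_j,u_{j+1}]$. Call $(g,j)\in\mathbb Z^2$ a *cell* if this length is positive. The function $\nu_u$ has period $(d,h)$ and determines $u$. The number $\xi_i$ is the sum of $\nu_u$ over the classes modulo $(d,h)$ on which $\pi=i$.

The cells form a chain in the coordinatewise order. So if $\gamma$ is a cell, every cell is congruent modulo $(d,h)$ to one in $\gamma+Q$. The two cases above now give
$$\xi_{\pi(\gamma+z)}=\nu_u(\gamma+z)\tag{12}$$
for $z=(0,0)$ and for $z\in\{1\}\times\{0,\dots,h\}$. If $N=s$, then (12) holds for all $z\in Q$.

**Slides.** Suppose $(g,j)$ is a cell and $(g+1,j)$ is not, so that $g<u_{j+1}\le g+1$. Let $0<\varepsilon\le\nu_u(g,j)$. A *slide* lowers $u_{j+1+rh}$ by $\varepsilon$ for every $r\in\mathbb Z$. The result $u'$ is admissible. With $b=\pi(g,j)$,
$$\xi(u')=\xi(u)-\varepsilon\mathbf e_b+\varepsilon\mathbf e_{b+k}.\tag{13}$$

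**Proof of (C1).** Call $u$ *basic* if $u_0\in\mathbb Z$ and $u_1=\dots=u_h=u_0+d$. The corresponding matrices are those in Proposition 5(c), and they are cyclic relabellings of each other. So they are all ordered realisers, and every ordered realiser of order $N$ reaches one of them by moves.

Suppose a move at $b+k$ takes $A$ to $A(u)$ and transfers the factor $a^\varepsilon$. Then $\xi_b(u)\ge\varepsilon$, and $\xi_{b-1}(u)=0$ by (4). Choose a cell $(g,j)$ with $\pi(g,j)=b$. Then $(g+1,j)$ is not a cell, and $\nu_u(g,j)\ge\varepsilon$ by (12). By (13), $A=A(u')$ for the corresponding slide. By induction on the number of moves, every ordered realiser of order $N$ has the form $A(u)$.

Conversely, suppose $A(u)$ is an ordered realiser and $u'$ is obtained by a slide. By (12), $\xi_{b-1}(u)=0$. Also $\xi_{b+k+1}(u')=0$. Indeed, $(g,j+1)$ is a cell of $u'$ with $\pi=b+k$. So by (12), any cell of $u'$ with $\pi=b+k+1$ would be congruent to $(g-1,j+1)$. This is not a cell, because $u'_{j+1}\ge g$.

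Let $W$ be the band matrix with exponent vector $\xi(u)-\varepsilon\mathbf e_b$, and let $E=E_{b+k}(a^\varepsilon)$. The two vanishing statements give $A(u)=WE$ and $A(u')=EW$. So $A(u')$ is a realiser by (F). Its eigenvector $Ev$ is obtained by moving one vertex part of the way along a side, so $A(u')$ is ordered.

It remains to reach an arbitrary admissible $u^*$ by slides. Start from a basic $u\ge u^*$. If $u\ne u^*$, there is $j$ with $u_{j+1}>\max(u_j,u^*_{j+1})$, since otherwise $u$ would be constant on an infinite descending set of indices. Slide $u_{j+1}$ down to
$$\max\big(u_j,\ u^*_{j+1},\ \lceil u_{j+1}\rceil-1\big).$$
All values stay in the locally finite set $\mathbb Z\cup\{u^*_j:j\in\mathbb Z\}$. So the process reaches $u^*$ in finitely many steps.

**Proof of (C2).** Replacing $u_j$ by $u_{j-\ell}+e$ translates the cells by $(e,\ell)$. It therefore relabels $A(u)$ cyclically by $\pi(e,\ell)$. This proves sufficiency.

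Conversely, let $A(u)=A(u')$. After translating $u'$ by an element of $\ker\pi$, we may assume that $u$ and $u'$ have a common cell $\gamma=(g,j)$. If $N=s$, then (12) gives $\nu_u=\nu_{u'}$ on $\gamma+Q$, and hence everywhere.

If $N=qd$, then $d\ge2$. So all cells of either sequence with first coordinate $g+1$ lie in $\gamma+Q$. By (12), $\nu_u$ and $\nu_{u'}$ agree on that column, and there is a common cell in it. Induction and periodicity give $\nu_u=\nu_{u'}$. In both cases $u=u'$.

Finally, a permutation similarity between ordered realisers preserves the cyclic order of the eigenvector. It is therefore a cyclic relabelling, and Theorem C follows. ∎

By (12), the number of positive entries of $A(u)$ is $N$ plus the number of classes of cells. This is at least $N+d$, with equality exactly when $u$ is integral.

## 7. Proof of Theorem D

Suppose $B$ is stochastic and $B^c=A(u)$. Then $B$ commutes with $A(u)$, whose $\lambda$-eigenspace is spanned by a single vector $v$. So $Bv=\mu v$ with $\mu^c=\lambda$. By Theorem A, (1) holds and $\mu$ is the unique $c$-th root of $\lambda$ in $\Theta_n$.

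By (11), $B$ is an ordered realiser of $\mu$ of order $\hat N$, and $\mu$ is normalised. By (C1), $B=\hat A(w)$ for a nondecreasing sequence $w$ with $w_{j+h}=w_j+\hat d$. Here $\hat A$ denotes the construction for $\mu$.

We claim that, whenever (1) holds, every such $w$ satisfies
$$\hat A(w)^c=A(u'),\qquad\text{where } u'_j=w_{cj}.\tag{14}$$
The left side is a band matrix with offset $k$, as shown in Section 5. By (10) and (11), it suffices to prove
$$\xi_i(u')=\sum_{r=0}^{c-1}\hat\xi_{i+r\kappa}(w).$$

We have $T_{u'}=\lfloor T_w/c\rfloor$. Let $r(y)\in\{0,\dots,c-1\}$ be the residue of $T_w(y)$ modulo $c$. Then
$$kT_{u'}(y)-\lfloor y\rfloor\equiv\big(\kappa T_w(y)-\lfloor y\rfloor\big)-r(y)\kappa\pmod N.$$
At the points $y,y+\hat d,\dots,y+(c-1)\hat d$, the bracket is constant modulo $N$, because $h\kappa\equiv\hat d$. At the same points $r$ takes each value once, because $\gcd(c,h)=1$. Integrating over $y\in[0,\hat d)$ proves (14).

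Formula (3) defines the only real sequence with $w_{j+h}=w_j+\hat d$ and $w_{cj}=u_j$. For this sequence,
$$w_{cj+1}-w_{cj}=u_{j+c^*}-u_j-fd/c.$$
The indices $cj$ run through all residues modulo $h$, so $w$ is nondecreasing exactly when (2) holds. In that case $\hat A(w)$ is a stochastic $c$-th root of $A(u)$, by (14).

Conversely, let $\hat A(w')$ be any root. By (14) and (C2), $w'_{cj}=u_{j-\ell}+e$ with $\ell k\equiv e\pmod N$. Hence $w'_j=w_{j-c\ell}+e$ for all $j$, so $w$ is nondecreasing and (2) holds. Since $c\ell\kappa\equiv e\pmod N$, (C2) applied to $\mu$ gives $\hat A(w')=\hat A(w)$. ∎

## 8. Consequences and scope

By (2), the existence of a root depends only on the gaps $\delta_j=u_{j+1}-u_j$. These range over the simplex $\{\delta\in\mathbb R_{\ge0}^h:\sum\delta_j=d\}$.

**Corollary 6.** *Assume (1). The gap vectors for which $A(u)$ has a stochastic $c$-th root form a subsimplex of relative volume $c^{1-h}$. In particular, all stochastic matrices of order $N$ with eigenvalue $\lambda$ have a stochastic $c$-th root if and only if $|qd-s|=1$.*

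*Proof.* By (14), these gap vectors are the image of the simplex $\{\hat\delta\ge0:\sum\hat\delta_j=d/c\}$ under the map $\delta_j=\hat\delta_{cj}+\dots+\hat\delta_{cj+c-1}$, with indices modulo $h$. This map is a circulant followed by a permutation of coordinates. On the hyperplane of coordinate sum zero, the circulant has determinant
$$\prod_{\omega^h=1,\ \omega\ne1}\frac{1-\omega^c}{1-\omega}=1.$$
The relative volume is therefore $(1/c)^{h-1}$. ∎

**Example.** Let $n=9$, and take the Farey interval $(2/3,5/7)$. Then $q=d=3$, $s=7$, $h=2$ and $k=6$, and only cube roots can exist. The matrix $A(u)$ has one exactly when $1\le u_1-u_0\le2$.

For $(u_0,u_1)=(0,3/2)$, the band weights are $a_0=a_4=\beta$, $a_5=a_8=\sqrt\beta$, and $a_i=1$ otherwise. This matrix is not sparsest. Its unique stochastic cube root is the band matrix with offset $5$, weight $\sqrt\beta$ at the indices $0$ and $5$, and weight $1$ elsewhere.

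**Orders above $N$.** Theorems A and B apply to every order up to $n$, while Theorem D concerns order $N$. A criterion for all matrices of order $m$, with $N<m\le n$, would have to solve the unrestricted stochastic root problem in order $m-N$.

To see this, let $A_1$ be any stochastic matrix of order $m-N$, and suppose $B$ is stochastic with $B^c=A(u)\oplus A_1$. Since $m-N<N$, the $\lambda$-eigenspace is spanned by $(v,0)$. So the leading $N\times N$ block $B_0$ of $B$ has eigenvalue $\mu$. By (E), Theorem B and (11), $B_0$ is stochastic, and the upper right block of $B$ vanishes. The lower left block $X$ satisfies $XB_0^{c-1}=0$, so it vanishes too. Thus $A(u)\oplus A_1$ has a stochastic $c$-th root exactly when both summands do.

## References

[DD] N. Dmitriev and E. Dynkin, On characteristic roots of stochastic matrices, *Izv. Akad. Nauk SSSR Ser. Mat.* 10 (1946), 167–184.

[I] H. Ito, A new statement about the theorem determining the region of eigenvalues of stochastic matrices, *Linear Algebra Appl.* 267 (1997), 241–246.

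[JP] C. R. Johnson and P. Paparella, A matricial view of the Karpelevič theorem, *Linear Algebra Appl.* 520 (2017), 1–15.

[JKS] P. Joshi, S. Kirkland and H. Šmigoc, Powers of Karpelevič arcs and their sparsest realising matrices, *Linear Algebra Appl.* 703 (2024), 463–503; arXiv:2306.05039.

[K] F. I. Karpelevič, On the characteristic roots of matrices with nonnegative elements, *Izv. Akad. Nauk SSSR Ser. Mat.* 15 (1951), 361–383.

[KK] B. Kim and J. Kim, Proofs of conjectures on the Karpelevich arcs in the region of eigenvalues of stochastic matrices, *Linear Algebra Appl.* 595 (2020), 13–23.

[KS] S. Kirkland and H. Šmigoc, Stochastic matrices realising the boundary of the Karpelevič region, *Linear Algebra Appl.* 635 (2022), 116–138.

[VG1] B. Verbeken and V. Ginis, A proof of the Karpelevič theorem via invariant polygons, arXiv:2609.26058 (2026).

[VG2] B. Verbeken and V. Ginis, Stochastic realisers of non-degenerate full-degree Type II reduced Ito polynomials, arXiv:2609.26055 (2026).

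[VG3] B. Verbeken and V. Ginis, The Type III realisation conjecture of Kirkland and Šmigoc, arXiv:2607.27219 (2026).
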